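\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
}

\newcommand{\A}{\ensuremath{\mathcal A}}
\newcommand{\B}{\ensuremath{\mathcal B}}
\newcommand{\R}{\ensuremath{\mathcal R}}
\newcommand{\X}{\ensuremath{\mathcal X}}
\newcommand{\Y}{\ensuremath{\mathcal Y}}
\newcommand{\T}{\ensuremath{\mathcal T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\qed}{\hfill \mbox{$\Box$}\medskip}
\newenvironment{proof}{\noindent {\it proof:}}{\qed \par}
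\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\title{The LCS formula, Koszul algebras, and formal arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lower central series (LCS) formula predicts the ranks of the lower central series quotients of an arrangement group from the Betti numbers of the complement. It holds if the Orlik-Solomon algebra is Koszul, that is, if the complement is a rational $K(\pi,1)$. In rank three it holds only then. Falk and Randell asked whether there are any other examples. We show that there are. An arrangement satisfying the LCS formula need not be Koszul, quadratic, line-closed, formal, free, or $K(\pi,1)$.

This is part of a realization theorem for the quotient of the two sides of the formula. A finite product $\prod_d(1-dt)^{m_d}$ with integer exponents occurs as this quotient whenever it is congruent to $1$ modulo $t^4$. Hence an arrangement whose quotient is a product of this shape is a localization of one satisfying the LCS formula exactly when Falk's obstruction in degree three vanishes.
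\end{abstract}

\section{Introduction}

Let \A\ be a nonempty central arrangement of hyperplanes in $\C^\ell$, with complement $M$ and underlying matroid $G$. We regard the defining linear forms as the {\em points} of $G$, and call the flats of rank two {\em lines}. A {\em localization} of \A\ is the subarrangement given by a flat. We say \A\ is {\em irreducible} if $G$ is connected. The algebra $H^*(M,\Q)$ is the Orlik-Solomon algebra $A=A(G)$, and we write $P_\A(t)=\sum_p\dim(A^p)\,t^p$. Our general reference is \cite{OT}.

Let $\phi_k$ be the rank of the $k^{\rm th}$ quotient in the lower central series of $\pi_1(M)$, and set
$$\Phi_\A(t)=\prod_{k\geq1}(1-t^k)^{\phi_k}.$$
The {\em LCS formula} is the identity
$$\Phi_\A(t)=P_\A(-t).$$
When it holds we call \A\ an {\em LCS arrangement}. Kohno \cite{K2} proved the formula for braid arrangements, and Falk and Randell \cite{FR2} for all supersolvable arrangements. It holds more generally when $M$ is a rational $K(\pi,1)$ \cite{F4}. Shelton and Yuzvinsky \cite{SY} recognized it as an instance of Koszul duality, and Papadima and Yuzvinsky \cite{PY} showed that $M$ is a rational $K(\pi,1)$ if and only if $A$ is Koszul.

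A Koszul algebra is quadratic, and quadraticity of $A$ has two consequences which are studied in \cite{F02}. First, $G$ is {\em line-closed}. Here a set of points is called line-closed if it contains the line through any two of its members, and $G$ is line-closed if all such sets are flats. Second, \A\ is {\em formal}: the linear relations among the defining forms are spanned by relations with three terms. Thus we have
$$\text{supersolvable}\implies\text{Koszul}\implies\text{quadratic}\implies\text{line-closed and formal},$$
together with ``Koszul $\implies$ LCS.''

It has not been known where the LCS formula belongs in this list. The question goes back to the survey \cite{FR1}. In its sequel \cite[Problem 2.2]{FR4}, Falk and Randell ask for LCS arrangements which are not supersolvable, or not rational $K(\pi,1)$, or for a proof that there are none. The first part of this problem was recently settled by Le, Lowen, and McCullough \cite{LLM}, who constructed Koszul arrangements which are not supersolvable. On the second part, the best result known to us is the theorem of \cite{PY} that an LCS arrangement of rank three is Koszul. For quadratic algebras in general, the corresponding identity of Hilbert series does not imply the Koszul property, by examples of Positselski \cite{Pos} and Roos \cite{Roos}. Those examples do not come from arrangements. We settle the second part.

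\begin{theorem}\label{main}
\begin{enumerate}
\item There is an irreducible LCS arrangement, defined over $\Q(\sqrt{-3})$, whose matroid is not line-closed. Its Orlik-Solomon algebra is neither quadratic nor Koszul. It is not a rational $K(\pi,1)$ arrangement, not a $K(\pi,1)$ arrangement, and not free.
\item There is an irreducible LCS arrangement which is not formal.
\end{enumerate}
\end{theorem}

So the LCS formula implies none of the properties in the list above. The example in (i) is explicit; see Example~\ref{explicit}.

\medskip
To describe what the formula does imply, define integers $\gamma_k$ by $P_\A(-t)=\prod_k(1-t^k)^{\gamma_k}$, and define the {\em defect} of \A\ by
$$D_\A(t)=\frac{\Phi_\A(t)}{P_\A(-t)}=\prod_{k\geq1}(1-t^k)^{\phi_k-\gamma_k}.$$
One always has $\phi_1=\gamma_1$ and $\phi_2=\gamma_2$. Write $A=\mathcal E/\mathcal I$ with $\mathcal E$ the exterior algebra on the points, and let $\mathcal J$ be the ideal generated by $\mathcal I^2$. Falk showed (\cite{F8}, \cite[Section 2]{F02}) that
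\begin{equation}\label{falk}
\phi_3-\gamma_3=\dim(\mathcal I^3/\mathcal J^3).
\end{equation}
So the algebra of an LCS arrangement needs no cubic relations. Our second theorem says that, for products of linear factors, there is no further constraint on the defect.

\begin{theorem}\label{realize}
Let $m_1,m_2,\ldots$ be integers, almost all zero, with
$$\sum_d m_d\,d=\sum_d m_d\,d^2=\sum_d m_d\,d^3=0.$$
Then there is an irreducible arrangement \A\ with $D_\A(t)=\prod_d(1-dt)^{m_d}$.
\end{theorem}

The defect is multiplicative under parallel connection, so our task is to find arrangements whose defects cancel. There are two ways for the formula to fail in degree four. A relation of degree four in $A$ lowers $\phi_4-\gamma_4$. On the other hand, the quadratic arrangement $X_2$ of \cite{FR1} has $\phi_4-\gamma_4=5$; see \cite[Section 2.1]{FR4}. The difficulty is to make the two effects cancel in every degree at once, and the Poincar\'e polynomial of $X_2$ has non-real roots which we cannot cancel.

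In Section~\ref{holonomy} we introduce a two-parameter family modelled on $X_2$ and compute all of its ranks $\phi_k$. When the parameters are in the ratio $1:6$, the Poincar\'e polynomial factors over $\Z$. The defect of the smallest such arrangement is cancelled exactly by two graphic arrangements, which proves Theorem~\ref{main}(i). In Section~\ref{prescribed} we add two more constructions, prove Theorem~\ref{realize}, and deduce Theorem~\ref{main}(ii) and other consequences.

\section{Holonomy Lie algebras and the defect}\label{holonomy}

We start with a convenient way to record defects.

\begin{definition}
The arrangement \A\ is {\em split} if $D_\A(t)=\prod_{d\geq1}(1-dt)^{m_d}$ for integers $m_d$, almost all zero. In this case the {\em symbol} of \A\ is
$$\delta_\A(z)=\sum_{d\geq1}m_d(z^d-1)\in\Z[z].$$
\end{definition}

The symbol determines the defect, and it is zero exactly for LCS arrangements. For $k\geq1$, the power sum $\sum_dm_dd^k$ is the value of $(z\frac{d}{dz})^k\delta_\A$ at $z=1$. It is also $-k$ times the coefficient of $t^k$ in $\log D_\A$. Therefore, for split arrangements,
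\begin{equation}\label{order}
\phi_3=\gamma_3\iff \sum_dm_dd^k=0\ \text{ for } k=1,2,3\iff(1-z)^4\ \text{divides}\ \delta_\A .
\end{equation}

Given arrangements $\A_1$ and $\A_2$, choose a hyperplane in each. The {\em parallel connection} $\A_1\circ\A_2$ is the cone over the product of the two deconed arrangements; see \cite{EF}. The choice of hyperplanes will not matter to us.

\begin{lemma}\label{parallel}
Let $\A=\A_1\circ\A_2$. Then $D_\A=D_{\A_1}D_{\A_2}$, so symbols add. Each $\A_i$ is a localization of \A. If both $\A_i$ are irreducible, so is \A. If \A\ is formal, so are both $\A_i$.
\end{lemma}

\begin{proof}
If $U_i$ is the complement of the decone of $\A_i$, the complements of $\A_i$ and \A\ are $\C^*\times U_i$ and $\C^*\times U_1\times U_2$. Both $\Phi$ and $P$ are multiplicative on products of spaces, and $\C^*$ has defect $1$. This gives the first claim. The next two are standard properties of the parallel connection of simple matroids. Finally, the dimension of the space of linear relations of \A\ is the sum of the corresponding dimensions for $\A_1$ and $\A_2$, and every three-point circuit of \A\ lies in $\A_1$ or $\A_2$. This gives the last claim.
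\end{proof}

\paragraph{Line-closed sets and holonomy}
For a graded vector space $\mathfrak g=\bigoplus_{k\geq1}\mathfrak g_k$ of finite type, put $\Phi(\mathfrak g)=\prod_k(1-t^k)^{\dim\mathfrak g_k}$. This is multiplicative in short exact sequences. By Witt's formula, a free Lie algebra on $d$ generators of degree one has $\Phi=1-dt$.

Let $E$ be the set of points of an arrangement \A. For $S\subseteq E$ write $c_S=\sum_{e\in S}e$. The {\em holonomy Lie algebra} $\h(E)$ is the graded Lie algebra over $\Q$ with generators $e\in E$ and relations
$$[e,c_L]=0\qquad\text{for every line $L$ and every $e\in L$}.$$
In particular, the points of a two-point line commute. Kohno \cite{K1} proved that $\phi_k=\dim\h(E)_k$, so $\Phi_\A=\Phi(\h(E))$. For a set $S$ of generators, $\Lie(S)$ denotes the subalgebra and $\langle S\rangle$ the ideal which it generates. The facts in the next lemma are well known; see for instance \cite{Lof}.

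\begin{lemma}\label{basic}
Let $S\subseteq E$.
\begin{enumerate}
\item Sending the points outside $S$ to zero defines a surjection $\rho_S:\h(E)\to\h(S)$ with kernel $\langle E-S\rangle$.
\item If $S$ is line-closed, the inclusion of generators defines a section of $\rho_S$, and $\ker\rho_S=\Lie(E-S)$.
\item The element $c_E$ is central in $\h(E)$. If $L$ is a line and $e\in L$, then $\h(L)$ is the direct product of $\Q c_L$ and the free Lie algebra on $L-\{e\}$.
\item Suppose $E$ has rank three and $S$ is a line which meets every other line. Then $\Phi_\A=(1-t)(1-(|S|-1)t)(1-|E-S|\,t)$, and $\ker\rho_S$ is free on $E-S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines of $S$ are the sets $L\cap S$ with at least two points, which gives (i). If $S$ is line-closed, these are lines of $E$, so the section exists. Moreover, the line $L$ through $e\in S$ and $f\notin S$ then meets $S$ only in $e$, so $[e,f]=[f,c_{L-\{e\}}]\in\Lie(E-S)$. Thus $\Lie(E-S)$ is an ideal, which proves (ii). For (iii), note that $[e,c_E]=\sum_{L\ni e}[e,c_L]$; the statement about $\h(L)$ follows on replacing the generator $e$ by $c_L$.

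In (iv) the arrangement is supersolvable with exponents $1$, $|S|-1$, $|E-S|$, so the formula is that of \cite{FR2}. It follows that $\Phi(\ker\rho_S)=1-|E-S|\,t$. By (ii), $\ker\rho_S$ is a quotient of the free Lie algebra on $E-S$, and the dimensions agree.
\end{proof}

For line-closed $S$ we use (ii) to regard $\h(S)$ as a subalgebra of $\h(E)$. The following observation adapts the decomposition arguments of Papadima and Suciu \cite{PS} and L\"ofwall \cite{Lof}.

\begin{lemma}\label{ideals}
Let $S_1,\ldots,S_r$ be line-closed sets, and let $K_i$ be an ideal of $\h(S_i)$. Suppose that $K_i$ commutes with every point outside $S_i$, and that $\rho_{S_j}(K_i)=0$ for $j\neq i$. Then each $K_i$ is an ideal of $\h(E)$, and the sum of the $K_i$ is direct.
\end{lemma}

\begin{proof}
Each $K_i$ is stable under $\ad e$ for every $e\in E$. The map $\rho_{S_j}$ is the identity on $K_j$ and vanishes on the other summands.
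\end{proof}

We also need a fact about free Lie algebras. Let $F$ be free on a disjoint union $\{p\}\cup U\cup V$, and put $K(F)=\langle U\rangle\cap\langle V\rangle$. This ideal is spanned by the Lie monomials which involve a letter of $U$ and a letter of $V$.

\begin{lemma}\label{mixed}
The ideal $K(F)$ is generated by the elements $[(\ad p)^re,f]$ with $r\geq0$, $e\in U$, $f\in V$. Moreover
$$\Phi(F/K(F))=\frac{(1-(|U|+1)t)\,(1-(|V|+1)t)}{1-t}.$$
\end{lemma}

\begin{proof}
The subspace $F_0=\Lie(p,U)+\Lie(p,V)$ is a complement to $K(F)$, and its two summands meet in $\Q p$. This gives the formula.

Let $K'\subseteq K(F)$ be the ideal generated by the stated elements. Applying $\ad p$ and using induction on $s$, we find $[(\ad p)^re,(\ad p)^sf]\in K'$ for all $r,s$. Let $\mathfrak u$ and $\mathfrak v$ be the subalgebras generated by all $(\ad p)^re$ and by all $(\ad p)^sf$, respectively. They are stable under $\ad p$ and commute modulo $K'$. So $\Q p+\mathfrak u+\mathfrak v+K'$ is a subalgebra containing the generators. Hence $F=F_0+K'$, and $K'=K(F)$.
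\end{proof}

\paragraph{Two blocks on a triangle}
For positive integers $g$ and $h$, let $\X(g,h)$ be the arrangement in $\C^3$ with defining polynomial
\begin{multline*}
u_1u_2u_3\cdot(u_1^g-u_2^g)(u_2^g-u_3^g)(u_1^g-u_3^g)\\
\cdot\bigl(u_1^h-(2u_2)^h\bigr)\bigl(u_2^h-(2u_3)^h\bigr)\bigl(u_1^h-(4u_3)^h\bigr).
\end{multline*}
In this paragraph $\{i,j,k\}=\{1,2,3\}$. Let $p_i$ be the point $u_i$. The forms which do not involve $u_i$ make up a line
$$L_i=\{p_j,p_k\}\cup P_i\cup Q_i,$$
where $P_i$ consists of the $g$ factors of a binomial of the first kind, and $Q_i$ of the $h$ factors of a binomial of the second kind.

Three forms $u_1-\alpha u_2$, $u_2-\beta u_3$, $u_1-\gamma u_3$ are dependent if and only if $\gamma=\alpha\beta$. Here $|\alpha|,|\beta|\in\{1,2\}$ and $|\gamma|\in\{1,4\}$. So the lines other than $L_1,L_2,L_3$ are as follows.
\begin{itemize}
\item A point of $P_i$ and a point of $P_j$ span a three-point line, whose third point is in $P_k$. The same holds for the sets $Q_i$.
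\item A point of $P_i$ and a point of $Q_j$ form a two-point line.
\item The point $p_i$ and a point of $P_i\cup Q_i$ form a two-point line.
\end{itemize}
This description is symmetric in the three indices, and in $P$ and $Q$. The arrangement is irreducible, since it is covered by the three lines $L_i$, which meet pairwise.

\begin{theorem}\label{twoblocks}
Let $\X=\X(g,h)$ and $s=g+h$. Then
\begin{align*}
P_\X(t)&=(1+t)\bigl(1+(3s+2)t+(3s^2+3s+1-g^2-h^2)t^2\bigr),\\
\Phi_\X(t)&=\frac{(1-t)^2\,(1-(2g+1)t)\,(1-(2h+1)t)\,(1-(s+1)t)^3}{(1-(g+1)t)^2\,(1-(h+1)t)^2}.
\end{align*}
\end{theorem}

\begin{proof}
There are $3s+3$ points, and
$$\dim A^2=\sum_L(|L|-1)=3(s+1)+3s+(3s^2-g^2-h^2).$$
Since $1+t$ divides $P_\X$, the first formula follows.

Let $K_i=\langle P_i\rangle\cap\langle Q_i\rangle$, the ideals being taken in $\h(L_i)$. By Lemma~\ref{basic}(iii), $\Lie(p,P_i,Q_i)$ is free and
$$K_i=K(\Lie(p,P_i,Q_i))\qquad\text{for both } p=p_j \text{ and } p=p_k.$$

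\smallskip\noindent{\em Step 1. Let $e\in P_i$ and $f\in Q_k$. If $f$ commutes with the part of $K_i$ of degree $r+1$, then $[(\ad p_j)^re,f]=0$. The same holds with $P$ and $Q$ exchanged.}

On $\h(L_i)$ we have $\ad p_j=-\ad(p_k+c_{P_i}+c_{Q_i})$. Expand $(\ad p_j)^re$ accordingly. The terms which involve $c_{Q_i}$ lie in $K_i$ and have degree $r+1$. The other terms lie in $\Lie(p_k,P_i)$, and $f$ commutes with $p_k$ and with $P_i$.

\smallskip\noindent{\em Step 2. The subspace $K_i$ commutes with every point outside $L_i$.}

We first show, by induction on $d$, that for all $i\neq j$ the points of $P_j\cup Q_j$ commute with the elements of $K_i$ of degree at most $d$. For $d=1$ there is nothing to prove. Assume the claim for $d-1$. By symmetry it is enough to treat $K_1$ and a point $y\in P_2$.

For $e\in P_1$, let $e^*\in P_3$ be the third point of the line through $y$ and $e$. Define a homomorphism from a free Lie algebra,
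$$\tau:\Lie(p_2,P_1,Q_1)\longrightarrow\h(E),$$
by fixing $p_2$ and the points of $Q_1$, and sending $e\in P_1$ to $e+e^*$. The point $y$ commutes with $p_2$, with $Q_1$, and with each $e+e^*$. So it commutes with the image of $\tau$, and it suffices to show that $\tau(w)=w$ for all $w\in K_1$ of degree at most $d$.

By Lemma~\ref{mixed}, $K_1$ is spanned by elements obtained from some $[(\ad p_2)^re,f]$, with $e\in P_1$ and $f\in Q_1$, by bracketing repeatedly with the generators of $\Lie(p_2,P_1,Q_1)$. If $w=[(\ad p_2)^re,f]$ and $r+2\leq d$, then
$$\tau(w)-w=[(\ad p_2)^re^*,f].$$
This vanishes by Step 1, because $f$ commutes with $K_3$ in degree $r+1\leq d-1$. Now let $w=[a,w_0]$, where $a$ is a generator and $w_0\in K_1$ has degree at most $d-1$ and is fixed by $\tau$. Then $\tau(w)-w=[\tau(a)-a,w_0]$. Here $\tau(a)-a$ is zero or a point of $P_3$, so the bracket vanishes by the inductive hypothesis. This completes the induction.

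The only remaining point outside $L_i$ is $p_i$. It commutes with $K_i$ because $c_E$, $c_{L_i}$, and all other points outside $L_i$ do.

\smallskip\noindent{\em Step 3. The computation of $\Phi_\X$.}

Since $P_i\cap L_j=\emptyset$, we have $\rho_{L_j}(K_i)=0$. By Step 2 and Lemma~\ref{ideals}, $K_2\oplus K_3$ is an ideal of $\h(E)$. Put $U=P_2\cup P_3$ and $V=Q_2\cup Q_3$, and let $F$ be the free Lie algebra on $\{p_1\}\cup U\cup V=E-L_1$. By Lemma~\ref{basic}(ii), the natural map $\pi:F\to\h(E)$ has image $N=\ker\rho_{L_1}$.

We claim that $\pi(K(F))=K_2\oplus K_3$. The inclusion $\supseteq$ holds because $K_i=K(\Lie(p_1,P_i,Q_i))$ for $i=2,3$. For the other inclusion, consider a generator $[(\ad p_1)^re,f]$ of $K(F)$. If $e$ and $f$ are on the same line $L_i$, its image is in $K_i$. If not, its image is zero by Steps 1 and 2.

Next we claim that $\ker\pi\subseteq K(F)$. Let $S=E-(Q_1\cup Q_2\cup Q_3)$. In $S$, the line $L_1\cap S$ meets every other line. By Lemma~\ref{basic}(iv), the set $\{p_1\}\cup U$ freely generates a subalgebra of $\h(S)$. Hence $\rho_S\circ\pi$ has kernel $\langle V\rangle$, and $\ker\pi\subseteq\langle V\rangle$. By symmetry $\ker\pi\subseteq\langle U\rangle$.

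The two claims give $N/(K_2\oplus K_3)\cong F/K(F)$, so
$$\Phi_\X=\Phi(\h(L_1))\,\Phi(K_2)\,\Phi(K_3)\,\Phi(F/K(F)).$$
We have $\Phi(\h(L_1))=(1-t)(1-(s+1)t)$. Lemma~\ref{mixed} gives
$$\Phi(K_i)=\frac{(1-t)(1-(s+1)t)}{(1-(g+1)t)(1-(h+1)t)}$$
and
$$\Phi(F/K(F))=\frac{(1-(2g+1)t)(1-(2h+1)t)}{1-t}.$$
Multiplying these yields the second formula.
\end{proof}

The following polynomial will occur throughout:
$$W(z)=(1-z)^2(1-z^2)(1-z^3)=1-2z+z^3+z^4-2z^6+z^7.$$

\begin{corollary}\label{symbolX}
For every $m\geq1$, the arrangement $\X(m,6m)$ is split. Its symbol is $z\,\psi(z^m)$, where
\begin{align*}
\psi(z)&=1-2z+z^2-2z^6+3z^7-z^{10}-z^{11}+z^{12}\\
&=W(z)\,(1+z^2+z^3+z^4+z^5).
\end{align*}
\end{corollary}

\begin{proof}
For $g=m$ and $h=6m$, Theorem~\ref{twoblocks} gives
$$P_\X(t)=(1+t)(1+(10m+1)t)(1+(11m+1)t).$$
Now divide $\Phi_\X(t)$ by $P_\X(-t)$.
\end{proof}

\paragraph{Rings of cliques}
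For graphic arrangements the ranks $\phi_k$ are known.

\begin{theorem}[{\rm Lima-Filho and Schenck \cite{LS}}]\label{graphic}
Let \A\ be the arrangement of a simple graph. Define integers $n_d$ by
$$\sum_{d\geq0}n_dz^d=\sum_C(z-1)^{|C|-1},$$
where $C$ runs over the vertex sets of all nonempty complete subgraphs. Then $\Phi_\A(t)=\prod_{d}(1-dt)^{n_d}$.
\end{theorem}

Let $j\geq0$ and $a_1,\ldots,a_4\geq1$. Take a vertex $v$ and disjoint complete graphs $V_0,V_1,\ldots,V_4$ on $j,a_1,\ldots,a_4$ vertices. Add all edges between consecutive members of the cyclic sequence $\{v\},V_1,V_2,V_3,V_4$, and join each vertex of $V_0$ to every other vertex. Let $\R(j;a_1,\ldots,a_4)$ be the arrangement of this graph. It is irreducible, since the graph is 2-connected.

The chromatic polynomials of such rings of cliques were found by Read \cite{Read}; see also \cite{CM}. They are a known source of non-chordal graphs with integer chromatic roots \cite{DK}, through the Prouhet-Tarry-Escott problem \cite{HL}. We include the short computation.

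\begin{theorem}\label{rings}
Suppose that
$$\prod_{i=1}^4(y-a_i)-\prod_{i=1}^4a_i=\prod_{i=1}^4(y-b_i)$$
with integers $b_i\geq0$. Then $\R(j;a_1,\ldots,a_4)$ has defect
$$\prod_{i=1}^4\frac{1-(j+a_i)t}{1-(j+b_i)t},$$
so its symbol is $z^j\sum_i(z^{a_i}-z^{b_i})$.
\end{theorem}

\begin{proof}
Write \R\ for the arrangement, and $\R'$ for the arrangement of the graph with $v$ deleted. That graph is chordal, so $\R'$ is supersolvable and $D_{\R'}=1$.

A complete subgraph containing $v$ consists of $v$ and a subset of $V_0\cup V_1$ or of $V_0\cup V_4$. These subgraphs contribute $z^{j+a_1}+z^{j+a_4}-z^j$ to the sum in Theorem~\ref{graphic}. Thus
$$\frac{\Phi_\R(t)}{\Phi_{\R'}(t)}=\frac{(1-(j+a_1)t)(1-(j+a_4)t)}{1-jt}.$$

Now color the smaller graph properly, uniformly at random, with $j+y$ colors, $y$ large. The ratio of the two chromatic polynomials at $j+y$ is the expected number of colors available for $v$. Fix the colors on $V_0\cup V_1$, and one of the $y-a_1$ remaining colors. Let $q_i$ be the probability that this color occurs on $V_i$. Then $q_1=0$ and $q_{i+1}=(1-q_i)\,a_{i+1}/(y-a_i)$, that is,
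$$q_{i+1}-\frac{a_{i+1}}{y}=-\frac{a_{i+1}}{y-a_i}\Bigl(q_i-\frac{a_i}{y}\Bigr).$$
So the ratio is
$$(y-a_1)(1-q_4)=\frac{\prod_i(y-a_i)-\prod_ia_i}{y\,(y-a_2)(y-a_3)}.$$
In terms of Poincar\'e polynomials this reads
$$\frac{P_\R(-t)}{P_{\R'}(-t)}=\frac{\prod_i(1-(j+b_i)t)}{(1-jt)(1-(j+a_2)t)(1-(j+a_3)t)},$$
and the result follows.
\end{proof}

We use two instances of the hypothesis:
\begin{align*}
(y-1)^2(y-6)^2-36&=y(y-3)(y-4)(y-7),\\
(y-1)(y-2)(y-8)(y-9)-144&=y(y-5)^2(y-10).
\end{align*}
The first of them gives the following.

\begin{corollary}\label{symbolR}
For every $j\geq0$, the arrangement $\R(j;1,1,6,6)$ is split, with symbol $-z^jW(z)$.
\end{corollary}

\paragraph{An LCS arrangement which is not line-closed}
We can now prove Theorem~\ref{main}(i).

\begin{example}\label{explicit}
Let
$$\A=\X(1,6)\circ\R(1;1,1,6,6)\circ\R(3;1,2,8,9).$$
The three pieces have $24$, $95$, and $231$ hyperplanes, and ranks $3$, $15$, and $23$. So \A\ is an irreducible arrangement of $348$ hyperplanes, of rank $39$, defined over $\Q(\sqrt{-3})$. Abbreviate $1-dt$ to $[d]$. By Theorems~\ref{twoblocks} and \ref{rings}, the defects of the pieces are
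$$\frac{[1]\,[3]\,[8]^3\,[13]}{[2]^2\,[7]^2\,[11]\,[12]},\qquad
\frac{[2]^2\,[7]^2}{[1]\,[4]\,[5]\,[8]},\qquad
\frac{[4]\,[5]\,[11]\,[12]}{[3]\,[8]^2\,[13]}.$$
Their product is $1$. By Lemma~\ref{parallel}, \A\ satisfies the LCS formula.

Each of the two graphs has an induced cycle of length five. Its edges form a flat $C$ of \A\ which is a five-point circuit. Any four points of $C$ form a line-closed set which is not a flat, so the matroid is not line-closed. By \cite[Section 2]{F02} the algebra $A$ is not quadratic. Hence it is not Koszul, and by \cite{PY} the complement is not a rational $K(\pi,1)$. Finally, every localization of a free or $K(\pi,1)$ arrangement is formal (\cite{Y1,F1}; see \cite[Section 3]{F02}). The localization at $C$ is not formal, so \A\ is neither free nor $K(\pi,1)$.
\qed
\end{example}

The example also shows that the LCS property does not pass to localizations.

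\section{Arrangements with prescribed defect}\label{prescribed}

The symbols in Corollaries~\ref{symbolX} and \ref{symbolR} all vanish at $z=-1$ and at the primitive cube root of unity $\omega$, and none has positive constant term. Two further constructions remove these restrictions. In both we find the characteristic polynomial $\chi$ by counting the points of the complement over a finite field $\F_q$ over which the matroid is unchanged; see \cite[Theorem 2.69]{OT}. Recall that $P_\A(-t)=t^\ell\chi(1/t)$ for an arrangement in $\C^\ell$.

\paragraph{Arrangements on a bipartite graph}
Fix positive integers $m,n$ and $h\geq mn$. Choose disjoint $n$-element subsets $T_1,\ldots,T_m$ of the group $\mu_h$ of $h^{\rm th}$ roots of unity. Let $\Delta$ be the complete bipartite graph with parts $\{a,b\}$ and $\{1,\ldots,m\}$. We use a coordinate $u_0$ and a coordinate $u_s$ for each vertex $s$ of $\Delta$. Let $\Y(h;m,n)$ be the arrangement of the following forms:
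\begin{itemize}
\item $u_0$, and for each vertex $s$ the forms $u_s$ and $u_s-\zeta u_0$ with $\zeta\in\mu_h$;
\item for the edge $\{i,a\}$, the form $u_i-u_a$;
\item for the edge $\{i,b\}$, the forms $u_i-\zeta u_b$ with $\zeta\in T_i$.
\end{itemize}
The forms of the first kind make up a parallel connection of $m+2$ lines with $h+2$ points each. They span, so the whole arrangement is irreducible.

\begin{theorem}\label{bipartite}
Suppose $k$ and $k'$ are positive integers with $k+k'=n+1$ and $kk'=mn$. Then $\Y=\Y(h;m,n)$ is split, with symbol
$$z^{h+1}\bigl((1-z^k)(1-z^{k'})-m(1-z)(1-z^n)\bigr).$$
\end{theorem}

\begin{proof}
For an edge $\varepsilon=\{s,s'\}$, let $B_\varepsilon$ be the set of forms attached to it. Let $S_\varepsilon$ be the rank-three flat of all forms in $u_0,u_s,u_{s'}$, and let $K_\varepsilon$ be the ideal $\langle B_\varepsilon\rangle$ of $\h(S_\varepsilon)$.

The forms in $u_0,u_{s'}$ make up a line of $S_\varepsilon$. Eliminating $u_s$ from two other forms of $S_\varepsilon$ gives a point of this line, so it meets every other line. The same is true in $S_\varepsilon-B_\varepsilon$. By Lemma~\ref{basic}(i) and (iv),
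$$\Phi(K_\varepsilon)=\frac{1-(h+1+|B_\varepsilon|)t}{1-(h+1)t}.$$
By Lemma~\ref{basic}(ii), $K_\varepsilon$ lies in the subalgebra generated by those forms of $S_\varepsilon$ which involve $u_s$. This holds for either endpoint $s$ of $\varepsilon$.

A form $f\notin S_\varepsilon$ involves $u_r$ for some vertex $r\notin\varepsilon$. Since $\Delta$ has no triangles, some endpoint $s$ of $\varepsilon$ is not adjacent to $r$. Then no form of \Y\ involves both $u_r$ and $u_s$. So if $e\in S_\varepsilon$ involves $u_s$, then $\{e,f\}$ is a two-point line and $[e,f]=0$. Hence $f$ commutes with $K_\varepsilon$. Also $B_\varepsilon\cap S_{\varepsilon'}=\emptyset$ for $\varepsilon'\neq\varepsilon$. By Lemma~\ref{ideals}, the ideal of $\h(E)$ generated by all the $B_\varepsilon$ is $\bigoplus_\varepsilon K_\varepsilon$. The quotient is the holonomy Lie algebra of the forms of the first kind, for which $\Phi=(1-t)(1-(h+1)t)^{m+2}$. Therefore
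$$\Phi_\Y(t)=(1-t)\,(1-(h+1)t)^{2-m}\,(1-(h+2)t)^m\,(1-(h+1+n)t)^m.$$

Now let $q\equiv1\pmod h$ be a large prime, and count points with $u_0=1$. Each $u_s$ lies in $\F_q^*-\mu_h$, a set of $y=q-1-h$ elements on which $\mu_h$ acts freely. Given $u_a$ and $u_b$, there are $y-n$ choices for $u_i$ if $u_a/u_b\in T_i$, and $y-n-1$ choices otherwise. The ratio lies in at most one $T_i$, and it lies in one for $mny$ of the $y^2$ pairs. So
\begin{align*}
\frac{\chi(q)}{q-1}&=y(y-mn)(y-n-1)^m+mny\,(y-n)(y-n-1)^{m-1}\\
&=y\,(y-n-1)^{m-1}(y-k)(y-k').
\end{align*}
Thus \Y\ is split, with symbol
$$z^{h+1}\bigl(1-m+mz+mz^n-(m-1)z^{n+1}-z^k-z^{k'}\bigr),$$
which is the stated polynomial.
\end{proof}

\begin{example}\label{symbolY}
Take $(m,n,k,k')=(4,15,6,10)$ or $(3,10,5,6)$. For every $h\geq60$ we obtain the symbols $z^{h+1}\theta_1$ and $z^{h+1}\theta_2$, where
\begin{align*}
\theta_1&=(1-z^6)(1-z^{10})-4(1-z)(1-z^{15}),\\
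\theta_2&=(1-z^5)(1-z^6)-3(1-z)(1-z^{10}).
\end{align*}
Both are divisible by $(1-z)^4$. Indeed, with $z=\exp(2x)$, each is a unit times $\sinh(kx)\sinh(k'x)-m\sinh(x)\sinh(nx)$. This is an even function of $x$ with no constant or quadratic term. Write $\theta_i=(1-z)^4f_i$. Using $(1-\omega)^2=-3\omega$, we find
$$f_1(-1)=-1,\qquad f_1(\omega)=0,\qquad f_2(-1)=0,\qquad f_2(\omega)=\omega^2.$$
\qed
\end{example}

\paragraph{Three skew lines}
Consider the four-dimensional space of triples $(v_1,v_2,v_3)$ of vectors $v_i=(x_i,y_i)\in\C^2$ with $v_1+v_2+v_3=0$. Let \T\ be the arrangement of the $50$ forms $y_i-\lambda x_i$ with $\lambda\in\Lambda_i$, where
$$\Lambda_1=\{1,\ldots,8\},\qquad\Lambda_2=\{1,\ldots,19\},\qquad\Lambda_3=\Lambda_1\cup\{20,\ldots,34\}.$$
The lines with more than two points are of two kinds. There are three disjoint lines with $8$, $19$, and $23$ points, one for each $i$. There are eight disjoint three-point lines, one for each $\lambda\in\Lambda_1$, and each of these meets the first three. In particular \T\ is irreducible.

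\begin{theorem}\label{skew}
The arrangement \T\ is split. Its symbol is divisible by $(1-z)^4$ and has constant term $6$.
\end{theorem}

\begin{proof}
For each of the eleven lines $L$ just listed, let $K_L=[\h(L),\h(L)]$. No three of these lines meet pairwise. So a point $f\notin L$ commutes with all points of $L-\{e\}$, for a suitable $e\in L$. By Lemma~\ref{basic}(iii), $K_L\subseteq\Lie(L-\{e\})$, so $f$ commutes with $K_L$. Two lines share at most one point, so $\rho_{L'}(K_L)=0$ for $L'\neq L$. By Lemma~\ref{ideals}, $\bigoplus_LK_L$ is an ideal of $\h(E)$. The quotient is abelian of dimension $50$, so \T\ is decomposable in the sense of \cite{PS}. Since $\Phi(K_L)=(1-dt)/(1-t)^d$ with $d=|L|-1$, we get
$$\Phi_\T(t)=\frac{(1-2t)^8(1-7t)(1-18t)(1-22t)}{(1-t)^{13}}.$$

Over $\F_q$, with $q$ a large prime, a point of the complement is a triple of nonzero vectors with sum zero, such that the slope of $v_i$ is not in $\Lambda_i$. Three distinct slopes account for $q-1$ such triples, three equal slopes for $(q-1)(q-2)$, and exactly two equal slopes for none. For $I\subseteq\{1,2,3\}$ put $N_I=q+1-|\bigcup_{i\in I}\Lambda_i|$. Inclusion-exclusion gives
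$$\frac{\chi(q)}{q-1}=N_1N_2N_3-N_{12}N_3-N_{13}N_2-N_{23}N_1+qN_{123}.$$
Here $N_1=q-7$, $N_2=N_{12}=q-18$, $N_3=N_{13}=q-22$, and $N_{23}=N_{123}=q-33$. So
$$\frac{\chi(q)}{q-1}=q^3-49q^2+763q-3795=(q-11)(q-15)(q-23).$$
Hence \T\ is split, and
$$\delta_\T=6-14z+8z^2+(z^7+z^{18}+z^{22})-(z^{11}+z^{15}+z^{23}).$$
The three power sums in (\ref{order}) are $2+47-49$, $18+857-875$, and $50+16823-16873$. All are zero.
\end{proof}

\paragraph{The realization theorem}
Let $\mathcal M$ be the set of $f\in\Z[z]$ such that $(1-z)^4f$ is the symbol of an irreducible split arrangement. By the remarks leading to (\ref{order}), Theorem~\ref{realize} is equivalent to the following statement.

\begin{theorem}
$\mathcal M=\Z[z]$.
\end{theorem}

\begin{proof}
The set $\mathcal M$ contains $0$, and it is closed under addition by Lemma~\ref{parallel}. Write $W=(1-z)^4w$, where $w=(1+z)(1+z+z^2)$. By Corollary~\ref{symbolR},
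\begin{equation}\label{minus}
-z^jw\in\mathcal M\qquad\text{for all } j\geq0.
\end{equation}

Let $m\geq1$ and $\sigma(z)=1+z+\cdots+z^{m-1}$. Then $W(z^m)=W(z)\,\sigma(z)^2\sigma(z^2)\sigma(z^3)$. So by Corollary~\ref{symbolX}, $\mathcal M$ contains
$$w\cdot z\,\sigma(z)^2\sigma(z^2)\sigma(z^3)\,(1+z^{2m}+z^{3m}+z^{4m}+z^{5m}).$$
The cofactor of $w$ has nonnegative coefficients, and its coefficient of $z^m$ is positive. Adding elements of the form (\ref{minus}), we cancel everything except one copy of $z^mw$. Thus $\pm z^mw\in\mathcal M$ for all $m\geq1$, and $\mathcal M$ contains the ideal $(zw)$.

It remains to show that $\mathcal M$ maps onto $\Z[z]/(zw)$. The polynomials $z$, $1+z$, and $1+z+z^2$ are pairwise comaximal in $\Z[z]$. So $f\mapsto(f(0),f(-1),f(\omega))$ identifies this quotient with $\Z\times\Z\times\Z[\omega]$. Letting $h$ vary in Example~\ref{symbolY}, we see that the image of $\mathcal M$ contains $(0,\pm1,0)$ and $(0,0,\omega^i)$ for all $i$. Since $1+\omega+\omega^2=0$, it contains all of $0\times\Z\times\Z[\omega]$. It contains an element with first coordinate $6$, by Theorem~\ref{skew}, and one with first coordinate $-1$, by (\ref{minus}). So the image is everything.
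\end{proof}

\paragraph{Localizations and formality}
We can now say exactly which split arrangements occur as localizations of LCS arrangements.

\begin{corollary}\label{local}
For a split arrangement \B, the following are equivalent.
\begin{enumerate}
\item $\phi_3=\gamma_3$ for \B.
\item $\B\circ\B'$ is an LCS arrangement for some irreducible arrangement $\B'$.
\item \B\ is a localization of an LCS arrangement.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i). By (\ref{order}) and Theorem~\ref{realize}, there is an irreducible $\B'$ with $D_{\B'}=1/D_\B$. Lemma~\ref{parallel} then gives (ii), and also shows that (ii) implies (iii).

Suppose \B\ is a localization of an LCS arrangement \A. Consider the map of exterior algebras which kills the points outside \B. A circuit not contained in the flat \B\ has at least two points outside it, so its boundary maps to zero. Hence the ideals $\mathcal I$ and $\mathcal J$ of \A\ map onto those of \B. By (\ref{falk}) we have $\mathcal I^3=\mathcal J^3$ for \A. So the same holds for \B, which is (i).
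\end{proof}

The next example proves Theorem~\ref{main}(ii).

\begin{example}
Let $\B=\R(0;1,1,6,6)$. The linear relations among its forms are the elements of the cycle space of the graph, and the three-term relations come from triangles. Collapsing each $V_i$ to a vertex maps this cycle space onto that of a pentagon, and sends every triangle to zero. So \B\ is not formal. Its symbol $-W$ is divisible by $(1-z)^4$, so Corollary~\ref{local} supplies an LCS arrangement $\B\circ\B'$. By Lemma~\ref{parallel}, this arrangement is irreducible and not formal.
\qed
\end{example}

Equation (\ref{falk}) gives the inequality $\phi_3\geq\gamma_3$. No linear inequality of this kind holds among the higher differences $\phi_k-\gamma_k$.

\begin{corollary}
Let $c_4,\ldots,c_N$ be integers. There are a positive integer $c$ and an irreducible arrangement with $\phi_3=\gamma_3$ and $\phi_k-\gamma_k=c\,c_k$ for $4\leq k\leq N$.
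\end{corollary}

\begin{proof}
By Witt's formula, $1-dt=\prod_k(1-t^k)^{w_k(d)}$, where $w_k$ is a rational polynomial of degree $k$ with $w_k(0)=0$. So the matrix $(w_k(d))_{1\leq k,d\leq N}$ is invertible. Put $c_1=c_2=c_3=0$. For a suitable $c>0$ there are integers $m_1,\ldots,m_N$ with $\sum_dm_dw_k(d)=c\,c_k$ for all $k\leq N$. The first three equations give the hypothesis of Theorem~\ref{realize}, which provides the arrangement.
\end{proof}

\paragraph{What remains open}
Our examples are neither free nor $K(\pi,1)$, so they say nothing about the conjecture in \cite{F02} that the matroids of such arrangements are determined by their points and lines. They are also large, and they use non-real roots of unity. By \cite{PY} and Example~\ref{explicit}, the least rank of an LCS arrangement which is not Koszul lies between $4$ and $39$. We do not know its value, or whether there is a real example.

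The cancellation in our examples takes place between different localizations, and some of these have relations of degree four. Excluding either feature gives a version of the problem of Falk and Randell which our method does not reach.

\begin{problem}
Let \A\ be an LCS arrangement. Is $A(G)$ Koszul if it is quadratic? Is it Koszul if every localization of \A\ satisfies the LCS formula?
\end{problem}

\end{document}
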